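\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Neighborhoods of a cuspidal rational curve]
{Neighborhoods of a cuspidal rational curve: a direct proof of the Koike--Uehara theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koike and Uehara on neighborhoods of a cuspidal rational curve of self-intersection number zero. It works on two charts of the given surface and does not rely on Ueda's theorems for non-singular curves. It also shows that the critical growth exponent of plurisubharmonic functions is $n+1/6$, where $n$ is the Ueda type.
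\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a reduced compact curve in a non-singular complex surface $S$, and let $N_{C/S}=[C]|_C$ be its normal bundle. This paper is about function theory near $C$ when $N_{C/S}$ is topologically trivial and $C$ is a \emph{rational curve with an ordinary cusp}, that is, a curve isomorphic to the plane cubic $y^2z=x^3$.

The model for such questions is Ueda's work \cite{U83} on non-singular curves. He attached to $(C,S)$ a \emph{type}, which records the order up to which local defining functions of $C$ can be matched. If the type is finite, it is the critical growth exponent of plurisubharmonic functions on a punctured neighborhood of $C$ \cite[Theorems 1, 2]{U83}. If it is infinite and $N_{C/S}$ is torsion, a multiple of $C$ is a fiber of a fibration \cite[Theorem 3]{U83}. Curves with nodes were treated by Ueda \cite{U91} and Koike \cite{K17}, and the rational curve with an ordinary cusp by Koike and Uehara \cite{KU}.

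To state their result, let $\cI$ be the ideal sheaf of $C$. A \emph{system of type $k$} is a family $\{w_j\}$ of local defining functions of $C$, on open sets covering $C$, with $w_i\equiv w_j \bmod \cI^{k+1}$ on the overlaps. Put
\[
n:=\sup\{k\geq 0\mid \text{a system of type $k$ exists}\}.
\]
Then $n=0$ means that $N_{C/S}$ is not holomorphically trivial. When it is trivial, the pair $(C,S)$ is \emph{of finite type} if $n<\infty$ and \emph{of infinite type} if $n=\infty$; by \S\ref{sec:obst} this agrees with the terminology of \cite{KU}. We write $f_C$ for a local defining function of $C$, and $A\asymp B$ if $A/B$ lies between two positive constants near each point of $C$.

\begin{theorem}\label{thm:main}
Let $C$ be a rational curve with an ordinary cusp in a non-singular complex surface $S$, with $N_{C/S}$ topologically trivial.
\begin{enumerate}
\item[$(i)$] If $n=\infty$, then $C$ is a fiber of an elliptic fibration from a neighborhood of $C$ onto the unit disc.
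\item[$(ii)$] If $n<\infty$, then $\ell:=n+\frac16$ has the following properties.
\begin{enumerate}
\item[$(1)$] For every $\lambda>1$ there are a neighborhood $V$ of $C$ and a smooth strongly plurisubharmonic function $\Phi_\lambda$ on $V\setminus C$ with $\Phi_\lambda\asymp|f_C|^{-\lambda\ell}$. The strongly pseudoconcave neighborhoods of $C$ form a fundamental system.
\item[$(2)$] Let $0<\lambda<1$ and let $V$ be a neighborhood of $C$. Every plurisubharmonic function $\Psi$ on $V\setminus C$ with $\Psi=o(|f_C|^{-\lambda\ell})$ along $C$ is constant on a punctured neighborhood of $C$.
\end{enumerate}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{KU}, together with the value of $\ell$, which is stated there only to be a positive element of $\frac16\mathbb{Z}$. The proof in \cite{KU} has two parts. One adapts Ueda's majorant argument to a specially refined covering. The other blows up three times, takes a sixfold branched covering constructed in \cite[\S7]{K17}, contracts six curves, and applies all three of Ueda's theorems to the resulting elliptic curve. Koike \cite{K26} has since extended the existence of the fibration to arbitrary reduced curves, again following Ueda's strategy. Koike and Takakura \cite{KT} proved a criterion for finite type, in the direction converse to $(1)$. We know of no earlier proof of $(ii)$ that avoids the reduction to Ueda's theorems.

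The proof below needs neither that reduction nor those theorems. For $(i)$ we solve a quadratic equation for bounded functions on two fixed charts. It involves no composition of unknown functions, so convergence comes down to the recursion for the Catalan numbers. For $(ii)$ we take the two elliptic integrals on the curves $x^3-y^2=\mathrm{const}$ near the cusp, and continue them approximately along the rest of $C$ by splitting finitely many Laurent series. This gives multivalued coordinates $(\xi,\eta)$ off $C$. Both $(1)$ and $(2)$ then come from one fact: up to a positive factor, the Levi form of $|\xi-\bar\eta|^\lambda$ has eigenvalues $1$ and $\lambda-1$. Besides textbook material we use only Siu's tubular neighborhood theorem, which supplies one of the charts, as it does in \cite{KU}.

Several ideas are borrowed. The chart at the cusp and Lemma \ref{lem:split} follow \cite[\S2]{KU}, and Lemma \ref{lem:obst} is the standard lemma of \cite[\S2]{U83} and \cite[\S3]{KU}; both are proved here. The equation in \S\ref{sec:lin} is the one used by Kodaira and Spencer \cite{KS} to deform divisors. The function $|\xi-\bar\eta|^2$ is the familiar exhaustion function of Serre's example (see \cite{ELO} for this example and its finite quotients). The forms $d\xi$, $d\eta$ are finite-order analogues of the formal closed forms of Loray, Thom and Touzet \cite{LTT} along a smooth elliptic curve. Taking powers of a single function, and deducing $(2)$ from the maximum principle, are ideas of Ueda \cite[\S3]{U83}.

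We set up the charts in \S\ref{sec:prelim} and recall the obstruction classes in \S\ref{sec:obst}. In \S\ref{sec:lin} we normalize the defining functions of $C$. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}, and \S\ref{sec:ex} answers two questions from \cite{KU}.

\section{Preliminaries}\label{sec:prelim}

From now on $C$ and $S$ are as in Theorem \ref{thm:main}, and $p_0$ is the cusp. Since $C$ has arithmetic genus one and $(C^2)=0$, adjunction gives $(K_S\cdot C)=0$. For $U\subset C$, ``near $U$'' means on some neighborhood of $U$ in $S$.

\subsection{Two charts}

Let $\zeta$ be a coordinate on the normalization $\mathbb{P}^1$ of $C$ with $\zeta=0$ over $p_0$, so that $\cO_{C,p_0}=\C\{\zeta^2,\zeta^3\}$. Extend $\zeta^2$ and $\zeta^3$ to coordinates $x$ and $y$ of $S$ at $p_0$. Then
\[
w:=x^3-y^2
\]
defines $C$ near $p_0$. After multiplying $\zeta$ by a large constant and rescaling $x,y$ accordingly, we may assume that this chart contains the closure of the bidisc $V_0:=\{|x|<4,\ |y|<9\}$.

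By Siu's theorem \cite[Corollary 1]{S}, a Stein submanifold of a complex manifold has a neighborhood biholomorphic to a neighborhood of the zero section of its normal bundle, by a map which is the identity on the submanifold. Apply this to $C\setminus\{p_0\}\cong\C$ in $S\setminus\{p_0\}$. We get coordinates $(z,w')$ near $C\setminus\{p_0\}$ in which $C=\{w'=0\}$ and $z|_C=1/\zeta$. Put $V_1:=\{|z|<1,\ |w'|<\ve\}$ and $V_{01}:=V_0\cap V_1$. The sets $V_0$, $V_1$, $V_{01}$ meet $C$ in
\[
U_0=\{|\zeta|<2\},\qquad U_1=\{1<|\zeta|\leq\infty\},\qquad U_{01}=\{1<|\zeta|<2\}.
\]
As $N_{C/S}$ has degree zero, the unit $w'/w$ has winding number zero on $U_{01}$, so it has a holomorphic logarithm near $\overline{U_{01}}$. The set $\overline{V_{01}}$ shrinks to $\overline{U_{01}}$ as $\ve\to0$. We fix $\ve$ so small that $\log(w'/w)$ is defined and bounded on $V_{01}$ and Lemma \ref{lem:div} below holds.

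\subsection{Splitting and division of holomorphic functions}

For $g$ holomorphic on or near $U_{01}$, let $\sigma(g)$ be the coefficient of $\zeta$ in the Laurent series of $g|_C$. It vanishes on $\cO_C(U_0)$ and on $\cO_C(U_1)$. Hence, if $\sigma(g)\neq0$, the cocycle $g|_C$ has non-zero class in $H^1(C,\cO_C)$.

\begin{lemma}\label{lem:split}
Let $g\in\cO_C(U_{01})$, and let $g_1(z)\in\cO(V_1)$ be the principal part of its Laurent series. There is $g_0\in\cO(V_0)$ with $g=\sigma(g)\zeta+g_1-g_0$ on $U_{01}$. If $g$ is bounded, so are $g_0$ and $g_1$.
\end{lemma}

\begin{proof}
Write the regular part of $g$ as $\sigma(g)\zeta-a(\zeta^2)-\zeta^3b(\zeta^2)$ and put $g_0:=a(x)+yb(x)$. The principal part is bounded near $|\zeta|=2$ and the regular part near $|\zeta|=1$, so both are bounded if $g$ is. Taking even and odd parts shows that $a$ and $b$ are then bounded too.
\end{proof}

\begin{lemma}\label{lem:div}
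If $\ve$ is small, then $g/w'$ is bounded for every bounded $g\in\cO(V_{01})$ vanishing on $C$.
\end{lemma}

\begin{proof}
Both $(z,w')$ and $(\sqrt{x},w')$ are coordinates near $\overline{U_{01}}$, where $\sqrt x|_C=\zeta$. Through a point of $V_{01}$ take the disc $\{z=\mathrm{const},\ |w'|<\ve\}$ if $|z|\geq2/3$, and the disc $\{\sqrt x=\mathrm{const},\ |w'|<\ve\}$ otherwise. For small $\ve$ all these discs lie in $V_{01}$. The Schwarz lemma on them gives $|g/w'|\leq\ve^{-1}\sup|g|$.
\end{proof}

\section{Obstruction classes}\label{sec:obst}

The \emph{obstruction class} of a system $\{w_j\}$ of type $k\geq1$ is the class in $H^1(C,\cO_C)$ of the cocycle $\{((w_j-w_i)/w_i^{k+1})|_C\}$. In \cite{KU}, a pair is of finite type when such a class is non-zero for some $k$. By the next lemma this is equivalent to $1\leq n<\infty$.

\begin{lemma}\label{lem:obst}
The obstruction class of a system $\{w_j\}$ of type $k\geq1$ vanishes if and only if $n>k$.
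\end{lemma}

\begin{proof}
We refine coverings freely. If the cocycle is $\{(g_j-g_i)|_C\}$, then $\{w_j-g_jw_j^{k+1}\}$ is a system of type $k+1$.

Conversely, let $\{v_j\}$ be of type $k+1$. Suppose that $m\leq k$ and that a polynomial $P(X)$ satisfies $w_j\equiv P(v_j)\bmod\cI^m$ for all $j$; for $m=1$ take $P=0$. The functions $((w_j-P(v_j))/v_j^m)|_C$ agree on the overlaps, so they equal a constant $c$. Then $P+cX^m$ satisfies the congruence modulo $\cI^{m+1}$. By induction we reach $w_j=P(v_j)+g_jw_j^{k+1}$ with $g_j$ holomorphic. Since $P(v_i)\equiv P(v_j)\bmod\cI^{k+2}$, the cocycle is $\{(g_j-g_i)|_C\}$.
\end{proof}

\section{Normalization of defining functions}\label{sec:lin}

\begin{proposition}\label{prop:normal}
If $n=\infty$, then $C$ has a defining function on a whole neighborhood. If $n<\infty$, there are defining functions $w_0$ near $U_0$ and $w_1$ near $U_1$, and a function $\theta$ holomorphic near $U_{01}$, such that
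\begin{equation}\label{eq:normal}
w_1=w_0\exp(w_0^n\theta),\qquad \theta|_C=\tau\zeta,\qquad\tau\in\C\setminus\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that two defining functions satisfy $w_1=w_0\exp(w_0^m\theta)$ for some $m\geq0$. Split $\theta|_C=\tau\zeta+\theta_1-\theta_0$ by Lemma \ref{lem:split}, where $\tau=\sigma(\theta)$, and multiply $w_j$ by $\exp(-w_j^m\theta_j)$. The new pair satisfies a relation of the same form with $\theta|_C=\tau\zeta$. We call this \emph{normalizing} the pair.

Normalize $(w,w')$, with $m=0$, and call the result $(w_0,w_1)$. A trivialization of $N_{C/S}$ would express $e^{\tau\zeta}$ as a quotient of units on the simply connected sets $U_1$ and $U_0$, and taking logarithms would give $\tau=0$. So if $\tau\neq0$, then $n=0$ and we are done.

Assume $\tau=0$. Then $e:=w_1/w_0$ equals $1$ on $C$, and both $e$ and $w'/w_0$ are bounded on $V_{01}$. Writing $H^\infty$ for bounded holomorphic functions, consider the bounded linear map
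\begin{gather*}
L\colon H^\infty(V_0)\times H^\infty(V_1)\times H^\infty(V_{01})\to\{g\in H^\infty(V_{01})\mid\sigma(g)=0\},\\
L(f_0,f_1,h):=f_1-ef_0+w_0h.
\end{gather*}
It is onto. Indeed, given $g$, take $g_0,g_1$ from Lemma \ref{lem:split}; then $(g-g_1+eg_0)/w_0$ is bounded by Lemma \ref{lem:div}. By the open mapping theorem there is a constant $K$ such that every $g$ has a preimage whose three components have norm at most $K\|g\|$.

We look for power series $f_j=\sum_{k\geq1}f_{j,k}X^k$ and $h=\sum_{k\geq1}h_kX^k$, with coefficients in these three spaces, such that
\begin{equation}\label{eq:KS}
w_1-f_1=(e+h)(w_0-f_0).
\end{equation}
The terms of degree at most one agree if $f_{0,1}=f_{1,1}=1$ and $h_1=(e-1)/w_0$, which is bounded by Lemma \ref{lem:div}. In degree $k\geq2$ the equation reads
\[
L(f_{0,k},f_{1,k},h_k)=r_k,\qquad r_k:=\sum_{i=1}^{k-1}h_if_{0,k-i}.
\]
We solve these equations in turn, with the above bound, as long as $\sigma(r_k)=0$.

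Suppose first that we meet a $k$ with $\sigma(r_k)\neq0$. Let $f_0,f_1,h$ be the polynomials of degree less than $k$ found so far. By the implicit function theorem there is a unique $v_j=w_j+O(w_j^2)$ near $U_j$ with
\begin{equation}\label{eq:v}
w_j(p)=f_j(p,v_j(p)).
\end{equation}
The left side of \eqref{eq:KS} minus the right side is $r_kX^k+O(X^{k+1})$. Substituting $X=v_0$ gives $f_1(\cdot,v_1)-f_1(\cdot,v_0)\equiv r_kv_0^k$, and hence $v_1-v_0\equiv r_kv_0^k$, modulo $\cI^{k+1}$. Thus $\{v_0,v_1\}$ is a system of type $k-1$ with non-zero obstruction class. Lemma \ref{lem:obst} gives $n=k-1$, and normalizing $(v_0,v_1)$ with $m=n$ gives \eqref{eq:normal} with $\tau=\sigma(r_k)$.

Suppose next that the process never stops. The largest of the norms of $f_{0,k}$, $f_{1,k}$, $h_k$, call it $M_k$, satisfies $M_k\leq K\sum_{i=1}^{k-1}M_iM_{k-i}$. Comparison with the Catalan numbers yields $M_k\leq(4K)^{k-1}M_1^k$, so the three series converge uniformly for small $|X|$. Define $v_j$ by \eqref{eq:v} again. Substituting $X=v_0$ in \eqref{eq:KS} gives $w_1=f_1(\cdot,v_0)$, so $v_0=v_1$ near $U_{01}$ by uniqueness. Hence $v_0$ and $v_1$ glue to a defining function of $C$, and $n=\infty$.
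\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Part $(ii)$ will be deduced from the following statement.

\begin{proposition}\label{prop:key}
Let $n<\infty$ and $\ell=n+\frac16$. On a punctured neighborhood of $C$ there is a smooth positive function $\rho\asymp|f_C|^{-2\ell}$ with the following property. One can choose holomorphic coordinates $(\xi,\eta)$ around each point $p$ so that the derivatives at $p$ of
\[
\rho-|\xi-\bar\eta|^2
\]
of orders $0$, $1$ and $2$, taken in these coordinates, tend to zero as $p\to C$.
\end{proposition}

In \S\S\ref{sec:cousin}--\ref{sec:key} we fix $w_0,w_1,\theta$ as in \eqref{eq:normal}, and a holomorphic logarithm of $w_0/w$ near $U_0$. A choice of $t=w^{1/6}$ then determines $w_0^\alpha$ and $w_1^\alpha=w_0^\alpha\exp(\alpha w_0^n\theta)$ for all $\alpha\in\frac16\mathbb{Z}$. Branches are always matched in this way. The symbol $O(w^\alpha)$ stands for $w_j^\alpha$ times a holomorphic function.

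\subsection{A Cousin problem with fractional exponents}\label{sec:cousin}

The obstruction $\sigma$ can be cancelled by the difference $w_1^\alpha-w_0^\alpha$ whenever $\alpha\neq0$. This gives the next lemma.

\begin{lemma}\label{lem:cousin}
Let $\beta=\pm\frac16$ and let $g$ be holomorphic near $U_{01}$. There are $c_k\in\C$ and $g_{j,k}\in\cO(V_j)$, with $g_{1,k}$ depending only on $z$, such that the sums
\[
G_j:=\sum_{k=0}^{n}w_j^{\beta+k}\,(c_kw_j^{-n}+g_{j,k})\qquad(j=0,1)
\]
satisfy $G_1-G_0=w_0^\beta g+O(w^{\beta+n+1})$ near $U_{01}$. Moreover:
\begin{enumerate}
\item[$(a)$] if the Laurent series of $g|_C$ has a simple zero at $\zeta=0$, then $c_0\neq0$ and $g_{1,0}=0$;
\item[$(b)$] if it has a simple pole there, then $g_{1,0}$ is a non-zero constant times $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha:=\beta-n$, $q:=(w_1/w_0)^\alpha$ and $\psi:=(q-1)/w_0^n$. On $C$ we have
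\[
(q,\psi)=(e^{\alpha\tau\zeta},\,e^{\alpha\tau\zeta}-1)\ \text{ if } n=0,\qquad (q,\psi)=(1,\,\alpha\tau\zeta)\ \text{ if } n>0.
\]
In both cases these are entire functions of $\zeta$, the first has no zeros, and $\sigma(\psi)=\alpha\tau\neq0$. Since $(w_1/w_0)^n=1$ on $C$, any $c\in\C$ and $g_j\in\cO(V_j)$ satisfy
\[
w_1^\beta(cw_1^{-n}+g_1)-w_0^\beta(cw_0^{-n}+g_0)=w_0^\beta(c\psi+qg_1-g_0)+O(w^{\beta+1}).
\]
Let $g_1(z)$ be the principal part of $(g/q)|_C$, and let $c:=\sigma(g-qg_1)/(\alpha\tau)$. Then $(c\psi+qg_1-g)|_C$ has neither a principal part nor a linear term. By Lemma \ref{lem:split} it extends to some $g_0\in\cO(V_0)$. With these choices the right side above is $w_0^\beta g+O(w^{\beta+1})$.

This gives the term $k=0$, and $(a)$ and $(b)$ follow from the formulas for $g_1$ and $c$. Apply the same step to the remainder, with $\beta+1,\dots,\beta+n$ in place of $\beta$. This is possible because $\alpha$ is never an integer, and so never zero.
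\end{proof}

\subsection{Elliptic integrals near the cusp}\label{sec:wp}

Let $\wp$ be the Weierstrass function with $\wp'^2=4\wp^3-4$, let $\Lambda$ be its lattice, and let $Z$ be the Weierstrass zeta function of $\Lambda$. For $\omega^6=1$ we have $\omega\Lambda=\Lambda$, and so $Z(\omega u)=\bar\omega Z(u)$. The quasi-period $Z(u+\gamma)-Z(u)$ is additive in $\gamma\in\Lambda$, hence of the form $\kappa'\gamma+\kappa\bar\gamma$. The symmetry forces $\kappa'=0$, and Legendre's relation then gives $\kappa=\pi/\mathrm{area}(\C/\Lambda)>0$. Thus
\begin{equation}\label{eq:Z}
Z(\omega u+\gamma)=\bar\omega Z(u)+\kappa\bar\gamma\qquad(\omega^6=1,\ \gamma\in\Lambda).
\end{equation}

On $\{(x,y)\in\C^2\mid w\neq0\}$, the equations
\[
t^6=w,\qquad x=t^2\wp(u),\qquad y=-\tfrac12t^3\wp'(u)
\]
define multivalued holomorphic functions $(t,u)$. Their branches are related by
\begin{equation}\label{eq:deck}
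(t,u)\mapsto(\omega t,\ \omega u+\gamma).
\end{equation}
To see their behavior along $C$, substitute $u=t/s$. Each of $u^2\wp(u)$, $-\frac12u^3\wp'(u)$ and $uZ(u)$ is a power series in $u^6=w/s^6$ with constant term $1$. Therefore
\[
x=s^2+O(w),\qquad y=s^3+O(w),\qquad tZ(u)=s+O(w)
\]
are holomorphic functions of $(s,w)$ near $\{s\neq0,\ w=0\}$, and $x^3-y^2=w$. It follows that $(s,w)$ are coordinates near $\{x^3=y^2\}\setminus\{0\}$, with $s=\zeta$ on this curve. Near $U_0\setminus\{p_0\}$ we always use the branch $u=t/s$. Then
\begin{equation}\label{eq:g}
Z(u)=w_0^{-1/6}g,\qquad \kappa u=w_0^{1/6}\widetilde g,
\end{equation}
where $g$ and $\widetilde g$ are holomorphic near $U_0\setminus\{p_0\}$. At $\zeta=0$, the function $g|_C=\zeta\,(w_0/w)^{1/6}$ has a simple zero and $\widetilde g|_C=\kappa/g$ has a simple pole.

We also need the function
\[
H:=t\,(Z(u)-\kappa\bar u),
\]
which is single-valued by \eqref{eq:Z}. Near the punctured curve it equals $s+O(w)-\kappa|w|^{1/3}/\bar s$, so it extends continuously to $\C^2\setminus\{0\}$. Since $H(r^2x,r^3y)=rH(x,y)$ for $r>0$, it extends continuously to $\C^2$, and $H=\zeta$ on $U_0$.

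\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}

Apply Lemma \ref{lem:cousin} to the two functions in \eqref{eq:g}. Call the resulting sums $G_j$ (for $\beta=-\frac16$) and $\widetilde G_j$ (for $\beta=\frac16$). Off $C$, define near $U_0$ and near $U_1$ respectively
\[
(\xi_0,\eta_0):=(Z(u)+G_0,\ \kappa u+\widetilde G_0),\qquad(\xi_1,\eta_1):=(G_1,\widetilde G_1).
\]
Near $U_j\setminus\{p_0\}$ we have $\xi_j=O(w^{-\ell})$ and $\eta_j=O(w^{1/6-n})$. Near $U_{01}$,
\begin{equation}\label{eq:match}
\xi_1-\xi_0=O(w^{n+5/6}),\qquad\eta_1-\eta_0=O(w^{n+7/6}).
\end{equation}
A change of branch \eqref{eq:deck} turns $(\xi_0,\eta_0)$ into $(\bar\omega\xi_0+\kappa\bar\gamma,\ \omega\eta_0+\kappa\gamma)$, and $(\xi_1,\eta_1)$ into $(\bar\omega\xi_1,\omega\eta_1)$. Hence
\[
\rho_j:=|\xi_j-\bar\eta_j|^2\qquad\text{and}\qquad\Omega_j:=d\xi_j\wedge d\eta_j
\]
are single-valued.

\smallskip
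\emph{Step 1: $\rho_j\asymp|w_j|^{-2\ell}$ along $U_j$.}
The functions $w_j^\ell G_j$ are holomorphic near $U_j$, and $|w_j^\ell\widetilde G_j|$ is locally bounded by a constant times $|w_j|^{1/3}$. Also $w_0^\ell(Z(u)-\kappa\bar u)=w_0^n(w_0/w)^{1/6}H$. So $w_j^\ell(\xi_j-\bar\eta_j)$ extends continuously to $U_j$, and its values there are holomorphic in $\zeta$.

On $U_1$ these values equal a constant $c\neq0$, by Lemma \ref{lem:cousin}$(a)$. By \eqref{eq:match}, the values for $j=0$ equal $c\,(w_0/w_1)^\ell$ on $U_{01}$. This is $ce^{-\tau\zeta/6}$ if $n=0$, and $c$ if $n>0$. By the identity theorem the values have no zeros on $U_0$.

\smallskip
\emph{Step 2: $(\xi_j,\eta_j)$ are local coordinates off $C$ near $U_j$.}
Near $U_1$ use the coordinates $(z,w_1)$ and put $D:=w_1\,\partial/\partial w_1$. By Lemma \ref{lem:cousin}$(a)$ and $(b)$, there is $c'\neq0$ such that
\begin{equation}\label{eq:jac}
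\begin{pmatrix}D\xi_1&\partial_z\xi_1\\ D\eta_1&\partial_z\eta_1\end{pmatrix}
=\begin{pmatrix}w_1^{-\ell}(-\ell c+O(w))&O(w^{5/6})\\ O(w^{1/6-n})&w_1^{1/6}(c'+O(w))\end{pmatrix}.
\end{equation}
The determinant is $w_1^{-n}(-\ell cc'+O(w))$. So $\Omega_1$ has a pole of order exactly $n+1$ along $U_1$.

If $A=O(w^a)$ and $B=O(w^b)$, then $dA\wedge dB$ is $w_j^{a+b-1}$ times a holomorphic form. Hence $w_0^{2n+1}\Omega_0$ is holomorphic near $U_0\setminus\{p_0\}$, and also at $p_0$ by Hartogs' theorem. The same remark and \eqref{eq:match} show that $\Omega_1-\Omega_0$ is holomorphic near $U_{01}$. As $U_0$ is irreducible, $\Omega_0$ has a pole of order $n+1$ along it. The leading terms of $\Omega_0$ and $\Omega_1$ therefore glue to a non-zero section of $(K_S\otimes[C]^{n+1})|_C$. This bundle has degree zero, so the section has no zeros, as one sees on the normalization. Thus $w_j^{n+1}\Omega_j$ vanishes nowhere near $U_j$.

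\smallskip
\emph{Step 3: gluing.}
Take a smooth function $0\leq\chi(z)\leq1$ with $\chi=0$ for $|z|\leq0.6$ and $\chi=1$ for $|z|\geq0.9$. Define $\rho:=\rho_1+\chi\cdot(\rho_0-\rho_1)$ near $U_{01}$, and $\rho:=\rho_j$ near $U_j\setminus U_{01}$. By Step 1, $\rho\asymp|f_C|^{-2\ell}$. Where $\rho=\rho_j$, we use the coordinates $(\xi_j,\eta_j)$ and there is no error at all. It remains to estimate $E:=\chi\cdot(\rho_0-\rho_1)$ in the coordinates $(\xi_1,\eta_1)$, near the compact annulus $0.6\leq|z|\leq0.9$ in $C$.

Say that a function has \emph{order} $\geq r$ if it is a finite sum of terms $w_1^a\,\overline{w_1^b}\,\varphi$ with $a+b\geq r$ and $\varphi$ smooth across $C$. By \eqref{eq:match}, $E$ has order $\geq(n+\frac56)-\ell=\frac23$. The operators $D$, $\partial_z$ and their conjugates do not lower the order. By Cramer's rule, the entries of the inverse of \eqref{eq:jac} have order $\geq n-\ell=-\frac16$. So each of $\partial/\partial\xi_1$, $\partial/\partial\eta_1$ and their conjugates lowers the order by at most $\frac16$. Hence $E$ and its first and second derivatives are bounded by a constant times $|w_1|^{1/3}$. \qed

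\subsection{Proof of Theorem \ref{thm:main} $(ii)$}

For $\lambda>0$ put $\Phi_\lambda:=\rho^{\lambda/2}$, so that $\Phi_\lambda\asymp|f_C|^{-\lambda\ell}$. In the coordinates of Proposition \ref{prop:key}, the complex Hessian of $\Phi_\lambda$ is $\frac\lambda2\rho^{\lambda/2-1}$ times the matrix
\begin{equation}\label{eq:levi}
\Bigl(\rho_{a\bar b}+\bigl(\tfrac\lambda2-1\bigr)\frac{\rho_a\rho_{\bar b}}{\rho}\Bigr)_{a,b\in\{\xi,\eta\}}.
\end{equation}
The function $|\xi-\bar\eta|^2$ has the identity as its complex Hessian, and its derivatives in $\xi$ and $\eta$ both have modulus $|\xi-\bar\eta|$. So, as $p\to C$, the matrix $(\rho_{a\bar b})$ tends to the identity and $(|\rho_\xi|^2+|\rho_\eta|^2)/\rho$ tends to $2$. In particular $d\rho\neq0$ close to $C$, and \emph{the eigenvalues of \eqref{eq:levi} tend to $1$ and $\lambda-1$}.

Hence $\Phi_\lambda$ is strongly plurisubharmonic close to $C$ for every $\lambda>1$. This applies to $\rho=\Phi_2$. Restrict $\rho$ to a small relatively compact neighborhood of $C$, and for large $R$ put $B_R:=\{\rho>R\}$ and $\Sigma_R:=\{\rho=R\}$. The sets $B_R\cup C$ form a fundamental system of neighborhoods of $C$, with compact, smooth, strongly pseudoconcave boundaries $\Sigma_R$. This proves $(1)$.

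Note that $B_R$ is connected. Each of its components accumulates on $C$, because $\rho$ has no local maximum, and $B_R$ contains a connected punctured neighborhood of $C$.

Now let $\lambda$, $V$ and $\Psi$ be as in $(2)$. Take $R$ so large that $B_R\cup\Sigma_R\subset V$ and \eqref{eq:levi} has a negative eigenvalue at every point of $B_R$. We may assume $\Psi\not\equiv-\infty$ on $B_R$. For $\delta>0$, the upper semicontinuous function $\Psi-\delta\Phi_\lambda$ tends to $-\infty$ along $C$, so it attains a finite maximum on $B_R\cup\Sigma_R$. Through each point of $B_R$ passes a small holomorphic disc on which $-\Phi_\lambda$ is strictly subharmonic. By the sub-mean value inequality on these discs, the maximum is not attained in $B_R$. Letting $\delta\to0$, we obtain
\[
\Psi\leq\max_{\Sigma_R}\Psi=\Psi(p_*)\quad\text{on }B_R
\]
for some $p_*\in\Sigma_R$.

Since $\rho$ is strongly plurisubharmonic and $d\rho\neq0$, the zero set of its Levi polynomial at $p_*$ contains a disc centered at $p_*$ whose other points lie in $B_R$. By the maximum principle, $\Psi$ is constant on this disc. So $\Psi|_{B_R}$ attains its maximum, and it is constant because $B_R$ is connected. \qed

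\subsection{Proof of Theorem \ref{thm:main} $(i)$}

By Proposition \ref{prop:normal}, $C$ has a defining function $f$ near the closure of a relatively compact neighborhood $V'$. For $0<\delta<\min_{\partial V'}|f|$, let $V$ be the component of $V'\cap\{|f|<\delta\}$ containing $C$. Then $f/\delta$ is a proper open map from $V$ to the unit disc, hence onto, and its zero fiber is $C$.

The cusp is an isolated critical point of $f$ and the only one on $C$. So for small $\delta$ the restriction of $f$ to $V\setminus C$ is a proper submersion. It has a connected total space and a section, given by a disc transverse to $C$. Its fibers are therefore connected. Each fiber $C'$ is homologous to $C$, so $(C'^2)=0$ and $(K_S\cdot C')=0$. By adjunction $C'$ has genus one. \qed

\section{Examples and further remarks}\label{sec:ex}

\subsection{Neighborhoods of every finite type}

It is asked in \cite[\S6.2]{KU} whether a pair with holomorphically trivial normal bundle can be of finite type. Given $m\geq1$, take a thin neighborhood of $U_0$ in the $(x,y)$-plane and a thin neighborhood of $\{|z|<1,\ w_1=0\}$ in the $(z,w_1)$-plane. Glue them near $U_{01}$ by
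\[
z=x/y,\qquad w_1=w\exp(w^m\,y/x).
\]
After shrinking, this gives a non-singular surface containing $C$. The system $\{w,w_1\}$ is of type $m$, and its obstruction cocycle is $\zeta$. So $n=m$ by Lemma \ref{lem:obst}. These surfaces are not compact, and we do not address the compact version of the question.

\subsection{Comparison of types}

Koike and Uehara also ask in \cite[\S6.2]{KU} how $n$ is related to the type $\overline n$ of the elliptic curve produced by their covering construction. Let $n<\infty$. They show in \cite[\S\S5.1--5.2]{KU} that $\overline n$ is then finite and that $(1)$ and $(2)$ hold with the exponent $\overline n/6$. Two exponents $\ell<\ell'$ cannot both have these properties, since $\Phi_\lambda$ with $1<\lambda<\ell'/\ell$ would violate $(2)$ for $\ell'$. Comparing with Theorem \ref{thm:main}, we conclude that
\[
\overline n=6n+1.
\]

\end{document}
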